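\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the uniform asymptotics for the coefficients of unitary moment polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiary and Rubinstein found an asymptotic formula, uniform in the index, for the coefficients of the $k$th Keating--Snaith moment polynomial. We prove it from a single estimate for sums of Bernoulli variables, with no saddle-point expansion and no matching of asymptotic regimes. The relative error improves from $O(k^{-2/3}\log k)$ to $O(k^{-2})$, the size suggested by their numerical data. Their formulae for the leading and trailing coefficients follow from the birthday inequality. The same method locates a maximal coefficient.
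\end{abstract}

\section{Introduction}

Let $M$ be a Haar-distributed $N\times N$ unitary matrix, and let $k$ be a positive integer. By a theorem of Keating and Snaith~\cite{KS}, the expectation of $|\det(e^{i\theta}I-M)|^{2k}$ equals $P_k(N)$, where
\begin{equation}\label{eq:P}
P_k(x):=\prod_{0\le i,j\le k-1}\Bigl(1+\frac{x}{i+j+1}\Bigr)=:\sum_{r=0}^{k^2}c_r(k)\,x^{k^2-r}.
\end{equation}
We study the coefficients $c_r(k)$ as $k\to\infty$. All implied constants are absolute.

\subsection{Results}

Sections~\ref{sec:basic} and~\ref{sec:uniform} prove the following form of the main theorem of Hiary and Rubinstein~\cite[Theorem~1]{HR}.

\begin{thm}\label{thm:1}
For $0<r<k^2$, define $u>0$ and $U$ by
\[
\sum_{j=1}^k\frac{uj}{u+j}+\sum_{j=k+1}^{2k}\frac{u(2k-j)}{u+j}=k^2-r,
\qquad
U=\sum_{j=1}^k\frac{uj^2}{(u+j)^2}+\sum_{j=k+1}^{2k}\frac{uj(2k-j)}{(u+j)^2}.
\]
As $k\to\infty$, we have, uniformly in $0<r<k^2$,
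\begin{equation}\label{eq:uniform}
c_r(k)=\Bigl(\frac r{k^2}\Bigr)^r\binom{k^2}{r}\frac{P_k(u)}{\sqrt U\,u^{k^2-r}}
\Bigl(1-\frac r{k^2}\Bigr)^{k^2-r+1/2}r^{1/2}\,\bigl[1+O(k^{-2})\bigr].
\end{equation}
Moreover, with $A=2\sum_{j=k+1}^{2k}1/j$, we have, uniformly in $0\le r\le k$,
\begin{align}
\frac{c_r(k)}{c_0(k)}&=\frac{k^{3r}}{r!}\Bigl[1+O\Bigl(\frac{r^2}{k^2}\Bigr)\Bigr]
=\binom{k^2}{r}k^r\Bigl[1+O\Bigl(\frac{r^2}{k^2}\Bigr)\Bigr],\label{eq:lead}\\
c_{k^2-r}(k)&=\frac{(kA)^r}{r!}\Bigl[1+O\Bigl(\frac{r^2\log k}{k^2}\Bigr)\Bigr]
=\binom{k^2}{r}\frac{A^r}{k^r}\Bigl[1+O\Bigl(\frac{r^2\log k}{k^2}\Bigr)\Bigr].\label{eq:trail}
\end{align}
\end{thm}

In~\cite{HR}, formula~\eqref{eq:uniform} is proved with error $O(k^{-2/3}\log k)$, and the error $O(k^{-2})$ is observed numerically. Taking $r\le k^\alpha$ with $\alpha<1$ in~\eqref{eq:lead} and~\eqref{eq:trail} gives the errors $O(k^{2(\alpha-1)})$ and $O(k^{2(\alpha-1)}\log k)$ stated there.

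As a by-product, Section~\ref{sec:max} recovers~\cite[Theorem~2]{HR}, with $\log k$ in place of $(\log k)^2$.

\begin{thm}\label{thm:2}
Put $\mu=\sum_{j=1}^k\frac{j}{j+1}+\sum_{j=k+1}^{2k}\frac{2k-j}{j+1}$. There is a constant $\rho>0$ such that, for large $k$, every $r$ that maximizes $c_r(k)$ satisfies
\[
k^2-\mu-\rho\,\frac{\log k}{k}\le r\le k^2-\mu+1+\rho\,\frac{\log k}k.
\]
\end{thm}

The finer expansion of the leading coefficients in~\cite[Theorem~3]{HR} is not treated here.

The original proof of Theorem~\ref{thm:1} consists of five lemmas. It handles the two tails by Taylor series, and the middle range by a saddle-point argument modelled on the work of Moser and Wyman~\cite{MW} on Stirling numbers. It then expands $u$, $U$ and $P_k(u)$ in the tails in order to join the three answers. Uniform approximations with a binomial factor, as in~\eqref{eq:uniform}, go back to Temme~\cite{T}, again for Stirling numbers; see also~\cite{CRT}.

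Our proof reads~\eqref{eq:uniform} as a statement about two sums of Bernoulli variables with the same integer mean $m$, one of them binomial. For each sum, multiply the probability of the value $m$ by the standard deviation. Lemma~\ref{lem:local} shows that this product barely changes when the sum is deformed into a Poisson variable, so the two products nearly agree.

Several ingredients are borrowed. Viewing a polynomial with negative roots as a Bernoulli sum is Harper's method~\cite{H}; Pitman~\cite{P} surveys it, together with the rescaling of the variable that moves the mean. The deformation, which thins the sum and adds an independent Poisson variable, is the one Johnson~\cite{J} used to study entropy. D\"umbgen and Wellner~\cite{DW} differentiate point probabilities along a similar path. The bound~\eqref{eq:basic} below is standard in Poisson approximation (see~\cite{ZH}), and our integration by parts is in the spirit of the Stein--Chen method~\cite{C}. The usual local Poisson bounds~\cite[\S6.5]{ZH} give a relative error $O(s_2/m)$, in the notation of Lemma~\ref{lem:local}, and this does not tend to zero in the middle range. The point of the lemma is that the standard deviation cancels that term. We do not know of an earlier statement of it.

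\subsection{Motivation}

The polynomial $P_k$ is the random matrix counterpart of the polynomial conjectured in~\cite{CFKRS} to describe the $2k$th moment of the Riemann zeta function. Hiary and Rubinstein studied $c_r(k)$ as a model for the coefficients of the latter. Nothing about the zeta function is needed below.

\subsection{Basic facts}

Write $n=k^2$ and $c_r=c_r(k)$, and let $z_1,\dots,z_n$ list the numbers $i+j+1$ in~\eqref{eq:P}. The value $j$ occurs $\min(j,2k-j)$ times, for $1\le j<2k$. Hence
\begin{equation}\label{eq:sums}
\sum z_j=k^3,\qquad \sum z_j^2\le 2k^4,\qquad \sum\frac1{z_j}=kA,\qquad \sum\frac1{z_j^2}\le1+\log 2k,
\end{equation}
where $1\le A\le2$.\footnote{With $H_k=\sum_{j\le k}1/j$, we have $A=2(H_{2k}-H_k)$ and $\mu=1-H_{k+1}+(2k+1)(H_{2k+1}-H_{k+1})$. So $A=\log4-\frac1{2k}+O(k^{-2})$ and $\mu=k\log4-\log(k/2)-\frac12-\gamma+O(k^{-1})$. The terms $\frac1{2k}$ and $\frac12$ are printed with the opposite sign in the arXiv version of~\cite{HR}.}
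The definitions of $u$ and $U$ become
\begin{equation}\label{eq:uU}
\sum\frac{u}{u+z_j}=n-r,\qquad U=\sum\frac{uz_j}{(u+z_j)^2}.
\end{equation}
The first sum increases strictly from $0$ to $n$ with $u$, so $u$ exists and is unique.

\section{Basic asymptotics}\label{sec:basic}

Let $e_r$ be the $r$th elementary symmetric polynomial. The two tails need only the classical birthday inequality.

\begin{lem}\label{lem:birthday}
If $x_1,\dots,x_n>0$ and $0\le r\le n$, then
\[
1-\binom r2\frac{\sum x_j^2}{(\sum x_j)^2}\le\frac{r!\,e_r(x_1,\dots,x_n)}{(\sum x_j)^r}\le1 .
\]
\end{lem}

\begin{proof}
Draw $r$ indices independently, choosing $j$ with probability proportional to $x_j$. The middle expression is the probability that they are all different. Each of the $\binom r2$ pairs of draws coincides with probability $\sum x_j^2/(\sum x_j)^2$.
\end{proof}

For $x_j=z_j$, $x_j=1/z_j$ and $x_j=1$, the value of $e_r$ is $c_r/c_0$, $c_{n-r}$ and $\binom nr$, respectively. So~\eqref{eq:sums} gives
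\[
\frac{r!\,c_r}{k^{3r}c_0}=1+O\Bigl(\frac{r^2}{k^2}\Bigr),\qquad
\frac{r!\,c_{n-r}}{(kA)^r}=1+O\Bigl(\frac{r^2\log k}{k^2}\Bigr),\qquad
1-\frac{r^2}{2k^2}\le\frac{r!}{k^{2r}}\binom nr\le1.
\]
For $r\le k$ the last ratio is at least $1/2$, so we may divide by it. This proves~\eqref{eq:lead} and~\eqref{eq:trail}.

Formula~\eqref{eq:uniform} rests on the next lemma. Put
\[
\Phi(m)=\sqrt m\;e^{-m}m^m/m!\qquad(m=1,2,\dots).
\]
By Stirling's formula, $\Phi(m)$ is bounded below by a positive constant.

\begin{lem}\label{lem:local}
Let $p_1,\dots,p_n\in[0,1]$ have as their sum a positive integer $m$. Put $s_\ell=\sum p_j^\ell$, and assume $s_3\le 3m/4$. Let $b_i$ be the coefficient of $y^i$ in $\prod(1-p_j+p_jy)$. Then
\begin{equation}\label{eq:local}
\sqrt{m-s_2}\;b_m=\Phi(m)+O(s_3/m^2).
\end{equation}
Also, $b_{m-1}-b_m=O(s_2/m^{5/2})$.
\end{lem}

\begin{proof}
Let $y=e^{i\theta}$ and $w=y-1$. For $0\le t\le1$, set
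\[
a_j=tp_j,\qquad \sigma_\ell=\sum a_j^\ell,\qquad v=m-\sigma_2,\qquad
Q=y^{-m}e^{(m-\sigma_1)w}\prod(1+a_jw),
\]
and write $\av g=\frac1{2\pi}\int_{-\pi}^{\pi}gQ\,d\theta$ for the constant term of $gQ$. The function $F(t)=\sqrt v\,\av1$ has
\[
F(0)=\Phi(m),\qquad F(1)=\sqrt{m-s_2}\;b_m,
\]
so our task is to bound $F'$. By Cauchy--Schwarz, $\sigma_2^2\le m\sigma_3\le\frac34m^2$. In particular, $m/8\le v\le m$.

Introduce the sums
\[
T_\ell=\sum\frac{a_j^\ell}{1+a_jw},\qquad\text{which satisfy}\qquad T_\ell=\sigma_\ell-wT_{\ell+1}.
\]
They will always be multiplied by $Q$, which cancels their poles. Logarithmic differentiation gives
\begin{equation}\label{eq:derivs}
t\frac{\partial Q}{\partial t}=-w^2T_2\,Q,\qquad
y\frac{\partial Q}{\partial y}=w(m-yT_2)\,Q=\bigl(vw-w^2(T_2-T_3)\bigr)Q.
\end{equation}

\emph{A bound.} We have $|1+aw|^2=1-a(1-a)|w|^2$ and $|e^{w}|=e^{-|w|^2/2}$. Hence $|Q|\le e^{-v|w|^2/2}$. Since $a(1-a)|w|^2\le1$, deleting one factor $1+a_jw$ from $Q$ worsens this bound by a factor of at most $e^{1/2}$. Now $2|\theta|/\pi\le|w|\le|\theta|$, so integration yields
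\begin{equation}\label{eq:basic}
\av{w^d}=O\bigl(m^{-(d+1)/2}\bigr),\qquad \av{w^dT_\ell}=O\bigl(\sigma_\ell\,m^{-(d+1)/2}\bigr)\qquad(0\le d\le4).
\end{equation}

\emph{Integration by parts.} The constant term of $y\frac{\partial}{\partial y}(w^dQ)$ is zero. By~\eqref{eq:derivs}, the cases $d=0,2,1$ of this fact read
\begin{align*}
v\av w&=\av{w^2(T_2-T_3)},\\
v\av{w^3}&=\av{w^4(T_2-T_3)}-2\av w-2\av{w^2},\\
\av{1+vw^2}&=\av{w^3(T_2-T_3)}-\av w.
\end{align*}
We use them in order, with~\eqref{eq:basic} and $\sigma_4\le\sigma_3\le\sigma_2\le m$. The first gives $\av w=O(\sigma_2m^{-5/2})$; at $t=1$ this is the stated bound on $b_{m-1}-b_m$. The second then gives $\av{w^3}=O(m^{-5/2})$, and therefore
\[
\av{w^3T_\ell}=\sigma_\ell\av{w^3}-\av{w^4T_{\ell+1}}=O(\sigma_\ell\,m^{-5/2})\qquad(\ell=2,3).
\]
The third now gives $\av{1+vw^2}=O(\sigma_2m^{-5/2})$.

\emph{The derivative.} Since $t\,dv/dt=-2\sigma_2$ and $T_2=\sigma_2-wT_3$, the first identity in~\eqref{eq:derivs} shows that
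\[
tF'(t)=-\frac{\sigma_2}{\sqrt v}\av{1+vw^2}+\sqrt v\,\av{w^3T_3}
=O\Bigl(\frac{\sigma_2^2}{m^3}+\frac{\sigma_3}{m^2}\Bigr)=O\Bigl(\frac{\sigma_3}{m^2}\Bigr).
\]
As $\sigma_3=t^3s_3$, we get $F'(t)=O(s_3/m^2)$ on $(0,1]$, and~\eqref{eq:local} follows.
\end{proof}

\section{A uniform asymptotic}\label{sec:uniform}

We now prove~\eqref{eq:uniform}. Choose
\[
p_j=\frac u{u+z_j}\quad\text{if } u\le \frac k2,\qquad\qquad p_j=\frac{z_j}{u+z_j}\quad\text{if } u>\frac k2.
\]
By~\eqref{eq:uU}, the sum $m$ of the $p_j$ is $n-r$ in the first case and $r$ in the second. The product $\prod(1-p_j+p_jy)$ is $P_k(uy)/P_k(u)$ or $y^nP_k(u/y)/P_k(u)$, respectively. In both cases, therefore,
\begin{equation}\label{eq:bm}
b_m=\frac{c_r\,u^{n-r}}{P_k(u)},\qquad m-s_2=\sum p_j(1-p_j)=U.
\end{equation}
We claim that
\begin{equation}\label{eq:cubes}
s_3\le 3m/4\qquad\text{and}\qquad s_3\le 3m^2/k^2.
\end{equation}
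Suppose $u\le k/2$. The $z_j$ have mean $k$, so convexity gives $m\ge nu/(u+k)\ge 2uk/3$. The value $j$ occurs at most $j$ times, so
\[
s_3\le\sum_{j\ge1}\frac{ju^3}{(u+j)^3}\le u^3\int_0^\infty\frac{dx}{(u+x)^2}=u^2 .
\]
Thus $s_3/m\le 3u/(2k)\le3/4$ and $s_3/m^2\le9/(4k^2)$.

Suppose $u>k/2$. Then $m\ge k^3/(u+2k)$ and $p_j\le 2k/(u+2k)$, so $p_j\le\min(4/5,\,2m/k^2)$. Thus $s_3\le(4/5)^2m$ and $s_3\le m\max p_j\le 2m^2/k^2$. This proves~\eqref{eq:cubes}.

Lemma~\ref{lem:local} and~\eqref{eq:bm} now give
\begin{equation}\label{eq:one}
\sqrt U\,\frac{c_r\,u^{n-r}}{P_k(u)}=\Phi(m)+O(k^{-2}).
\end{equation}
Next, replace every $p_j$ by the average $m/n$. By convexity this does not increase $s_3$, so~\eqref{eq:cubes} still holds. For either $m=r$ or $m=n-r$, the lemma gives
\begin{equation}\label{eq:two}
\sqrt{r\Bigl(1-\frac rn\Bigr)}\,\binom nr\Bigl(\frac rn\Bigr)^r\Bigl(1-\frac rn\Bigr)^{n-r}=\Phi(m)+O(k^{-2}).
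\end{equation}
Since $\Phi(m)$ is bounded below, dividing~\eqref{eq:one} by~\eqref{eq:two} yields~\eqref{eq:uniform}. Theorem~\ref{thm:1} is proved.\qed

\section{A maximal coefficient}\label{sec:max}

Darroch's rule~\cite{D} places the mode of any Bernoulli sum within distance $1$ of its mean. Theorem~\ref{thm:2} is more precise, and we deduce it from the last assertion of Lemma~\ref{lem:local}.

Note that $\mu=\sum1/(1+z_j)$ lies between $k/2$ and $2k$. Let $k$ be large, and let $m=n-r$ satisfy $|m-\mu|\le2$. By~\eqref{eq:uU},
\[
m-\mu=(u-1)D,\qquad\text{where}\quad 0<D=\sum\frac{z_j}{(u+z_j)(1+z_j)}\le kA\le2k.
\]
The product $(u-1)D$ increases with $u$, and at $u=2$ it is at least $kA/6>2$. So $u<2$, and we are in the first case of Section~\ref{sec:uniform}. There $s_2\le4\sum z_j^{-2}=O(\log k)$, while $1/b_m=O(\sqrt m)$ by~\eqref{eq:one}. Lemma~\ref{lem:local} therefore gives
\[
\frac{c_{r+1}}{c_r}=u\,\frac{b_{m-1}}{b_m}=u+O\Bigl(\frac{s_2}{m^2}\Bigr)=1+\frac{m-\mu}D+O\Bigl(\frac{\log k}{k^2}\Bigr).
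\]
Put $\epsilon=\rho(\log k)/k$, with $\rho$ a sufficiently large constant; then $\epsilon<1$ for large $k$. The last display shows that $c_{r+1}>c_r$ when $m$ is the least integer above $\mu+\epsilon$, and that $c_{r+1}<c_r$ when $m$ is the greatest integer below $\mu-\epsilon$.

Newton's inequalities~\cite[\S2.22]{HLP} imply that a polynomial with positive coefficients and only real roots satisfies $c_r^2\ge c_{r-1}c_{r+1}$. So $c_{r+1}/c_r$ is nonincreasing in $r$. Hence, for $0\le r<n$, we have $c_{r+1}>c_r$ whenever $r<n-\mu-\epsilon$, and $c_{r+1}<c_r$ whenever $r>n-\mu+\epsilon$. A maximizing $r$ must satisfy $r\ge n-\mu-\epsilon$ and $r-1\le n-\mu+\epsilon$, which is Theorem~\ref{thm:2}.\qed

\section{Numerical verifications}

The approximation is already close for $k=2$, where $12P_2(x)=x^4+8x^3+23x^2+28x+12$. For $r=1,2,3$ one finds $u\approx5.806,\ 1.866,\ 0.597$, and the ratio of $c_r(2)$ to the main term of~\eqref{eq:uniform} is about $1.003,\ 1.005,\ 1.007$. Data for $k=7$ and $k=100$, which first pointed to the error term $O(k^{-2})$, are given in~\cite[\S6]{HR}.

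\begin{thebibliography}{99}
\small
\bibitem{CRT} R. Chelluri, L. B. Richmond and N. M. Temme, Asymptotic estimates for generalized Stirling numbers, CWI Report MAS-R9923 (1999).
\bibitem{C} L. H. Y. Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} 3 (1975), 534--545.
\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, Integral moments of $L$-functions, \emph{Proc. London Math. Soc.} 91 (2005), 33--104.
\bibitem{D} J. N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.
\bibitem{DW} L. D\"umbgen and J. A. Wellner, The density ratio of Poisson binomial versus Poisson distributions, arXiv:1910.03444.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.
\bibitem{H} L. H. Harper, Stirling behavior is asymptotically normal, \emph{Ann. Math. Statist.} 38 (1967), 410--414.
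\bibitem{HR} G. A. Hiary and M. O. Rubinstein, Uniform asymptotics of the coefficients of unitary moment polynomials, arXiv preprint (May 2010); \emph{Proc. R. Soc. A} 467 (2011).
\bibitem{J} O. Johnson, Log-concavity and the maximum entropy property of the Poisson distribution, arXiv:math/0603647.
\bibitem{KS} J. P. Keating and N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000), 57--89.
\bibitem{MW} L. Moser and M. Wyman, Asymptotic development of the Stirling numbers of the first kind, \emph{J. London Math. Soc.} 33 (1958), 133--146.
\bibitem{P} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.
\bibitem{T} N. M. Temme, Asymptotic estimates of Stirling numbers, \emph{Stud. Appl. Math.} 89 (1993), 233--243.
\bibitem{ZH} V. Zacharovas and H.-K. Hwang, A Charlier--Parseval approach to Poisson approximation and its applications, arXiv:0810.4756.
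\end{thebibliography}

\end{document}
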